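\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\Z{\mathbb{Z}}
\newcommand\conv{\rightsquigarrow}
\newcommand\free{{\mathbb F}}
\newcommand\relfree{{\mathbb V}}
\newcommand\variety{{\mathcal V}}
\newcommand\words{{\mathscr W}}
\newcommand\Torsion{\operatorname{Torsion}}
\newcommand\Gbar{\overline{G}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title{Relatively free limits of nilpotent groups, with two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Erschler proved that if a $k$-generated nilpotent group
  has the same identities as its largest torsion-free quotient, then for
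  every $N>k$ it has Cayley graphs on $N$ generators that converge to the
  Cayley graph of the rank-$N$ free group of its variety.

  We give a short, elementary proof. Among the $N$-tuples on which
  finitely many given words take values of infinite order, we choose one
  whose span in the abelianization is maximal. A single perturbation,
  with exponent a power of $2$ or of $3$, shows that this tuple generates
  the group.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to explain, by a direct argument, how nilpotent
groups behave under the following relation of Bartholdi and
Erschler~\cite{BE}. We write $\free_N$ for the free group with basis
$x_1,\dots,x_N$.

\begin{definition}\label{def:preform}
  A finitely generated group $G$ \emph{preforms} a finitely generated
  group $H$, in symbols $G\conv H$, if some epimorphism
  $\pi\colon\free_N\to H$ has the following property: for each finite
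  $B\subset\free_N$ there is an epimorphism $\phi\colon\free_N\to G$ with
  $B\cap\ker\phi=B\cap\ker\pi$.
\end{definition}

Epimorphisms from $\free_N$ correspond to generating $N$-tuples, and knowing
a ball of radius $R$ in a marked Cayley graph amounts to knowing the
relations of length at most $2R+1$. Thus $G\conv H$ means that arbitrarily
large balls of one marked Cayley graph of $H$ occur in marked Cayley graphs
of $G$, which is the formulation used in~\cite{BE}. Equivalently, $H$ is a
limit of copies of $G$ in the space of marked groups, for which we refer to
Grigorchuk~\cite{Gri} and to Champetier and Guirardel~\cite{CG}.

\subsection{Components of nilpotent groups}
An \emph{identity} of $G$ is a word all of whose values in $G$ are trivial.
Two groups \emph{generate the same variety} if they have the same
identities. If $G$ generates the variety $\variety$, then its identities in
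$N$ letters form a normal subgroup $\variety(\free_N)$ of $\free_N$, and
$\relfree_N=\free_N/\variety(\free_N)$ is the \emph{relatively free group}
of rank $N$.

We prove Theorem~A of~\cite{BE}, with the explicit bound on the rank given
in Proposition~4.6 of that paper. (Numbers and comparisons refer to its
arXiv version of January 2013.)

\begin{maintheorem}[= Corollary~\ref{cor:main}]\label{thm:A}
  Suppose that a $k$-generated nilpotent group $G$ and its quotient
  $G/\Torsion(G)$ generate one and the same variety $\variety$. Then
  $G\conv\relfree_N$ for all $N>k$.
\end{maintheorem}

Join two isomorphism classes of groups by an edge if one preforms the other.
In Corollary~\ref{cor:components} we recover the description of the
connected component of such a group $G$: it consists of the finitely
generated groups that generate $\variety$, its finite subsets have upper
bounds, and its diameter is $2$ unless $G$ is trivial.

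\subsection{Earlier work and idea of the proof}
Baumslag, Neumann, Neumann and Neumann showed that, in a finitely generated
torsion-free nilpotent group, finitely many non-identities can be made
non-trivial on a common tuple; see~\cite[Corollary~2.17]{BNNN}
and~\cite[Theorem~17.9]{Neu}. The difficulty in Theorem~\ref{thm:A} is that
the tuple must also generate $G$, torsion included.

The proof in~\cite[\S4.1]{BE}, which is the only earlier one that we know,
first turns words into polynomials by a theorem of P.~Hall. It avoids the
zeros of these polynomials with generating sets of $\Z^d$ whose coordinates
grow very fast; these are built by an induction on matrices with prime
minors, which relies on Dirichlet's theorem on primes in arithmetic
progressions. Torsion is handled by two more passages to a limit, one for
the abelianization and one for the group.

We use no coordinates, polynomials or auxiliary limits, and torsion needs no
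separate treatment. Call a tuple good if the given words take values of
infinite order on it. A good tuple stays good when an entry is multiplied by
$g^m$, where $g\in G$ is arbitrary and $m$ is a large power of $2$ or of
$3$. If a subgroup omits $g$, it omits $g^m$ for one of these two choices of
$m$. Since $N>k$, one entry can be made redundant in the abelianization, and
we may use it to add $g^m$ to the span. So a good tuple with maximal span
generates $G$.

The tools are classical. The stability of good tuples comes from a theorem
of Gruenberg~\cite{Gru}. Their existence, the first step of
Proposition~\ref{prop:main}, is the result of~\cite{BNNN} quoted above; we
claim no novelty for proving it with coprime quotients. Freeing a generator
by Nielsen moves is familiar from the study of Nielsen equivalence, see for
instance Evans~\cite{Eva}. The reduction of Theorem~\ref{thm:A} to a
statement on finite sets of words is as in~\cite[Lemma~4.1]{BE}. Our
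contribution is the maximality argument, the second step of
Proposition~\ref{prop:main}. No result of~\cite{BE} is assumed.

\section{First properties}

We take for granted the following textbook properties of a finitely
generated nilpotent group $G$; see~\cite[Chapter~5]{Rob}.
\begin{enumerate}
\item[(N1)] Every subgroup of $G$ is finitely generated. Equivalently, every
  non-empty family of subgroups has a maximal member.
\item[(N2)] The elements of finite order form a finite normal subgroup
  $\Torsion(G)$. The quotient $\Gbar=G/\Torsion(G)$ is torsion-free.
\item[(N3)] If a subgroup $H$ satisfies $H[G,G]=G$, then $H=G$.
\end{enumerate}

Let $G^q$ denote the normal subgroup generated by all $q$th powers in $G$.
Gruenberg's theorem says that finitely generated torsion-free nilpotent
groups are residually finite $p$-groups for every prime $p$. We need it in
the following form, and include a standard proof for completeness.

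\begin{lemma}[Gruenberg~\cite{Gru}]\label{lem:gruenberg}
  Let $g$ be an element of infinite order in a finitely generated nilpotent
  group $G$, and let $p$ be a prime. Then $g\notin G^q$ for all
  sufficiently large powers $q$ of $p$.
\end{lemma}
\begin{proof}
  It suffices to find a quotient of $p$-power exponent in which $g$
  survives. By~(N1) we may pass to a quotient in which $g$ still has
  infinite order, but has finite order modulo every non-trivial normal
  subgroup. Then some power $z=g^n$, with $n\ge1$, is central. Factor out a
  normal subgroup maximal among those that contain $\langle z^p\rangle$ but
  not $z$, and call the quotient $P$.

  The image of $z$ has order $p$ and lies in every non-trivial subgroup of
  the centre of $P$. This centre, being finitely generated, is therefore a
  finite $p$-group, say of exponent $m$. Let
  $1=Z_0\le Z_1\le\dots\le Z_c=P$ be the upper central series. If
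  $Z_i^m\le Z_{i-1}$, as holds for $i=1$, then
  $[x^m,y]\equiv[x,y]^m\equiv1$ modulo $Z_{i-1}$ for all $x\in Z_{i+1}$ and
  $y\in P$, so $Z_{i+1}^m\le Z_i$. Hence the exponent of $P$ divides $m^c$.
\end{proof}

\begin{lemma}\label{lem:nielsen}
  If $N>k$, then every homomorphism from $\free_N$ to a $k$-generated
  abelian group vanishes on an element of some basis of $\free_N$.
\end{lemma}
\begin{proof}
  Lift the homomorphism to $\Z^k$, and write the images of $x_1,\dots,x_N$
  as the rows of an $N\times k$ matrix. Exchanging two basis elements, or
  replacing $x_i$ by $x_ix_j^{\pm1}$ with $j\ne i$, performs an elementary
  row operation. By Euclid's algorithm, such operations bring the matrix to
  echelon form. Its last row is then zero.
\end{proof}

\section{Nilpotent groups}

\subsection{Generating tuples and relatively free groups}
The following statement holds with no assumption on the variety of $G$.

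\begin{proposition}\label{prop:main}
  Let $G$ be a $k$-generated nilpotent group, let $N>k$, and let
  $\words\subset\free_N$ be a finite set containing no identity of $\Gbar$.
  Then there is an epimorphism $\phi\colon\free_N\to G$ such that $\phi(w)$
  has infinite order for every $w\in\words$.
\end{proposition}
\begin{proof}
  Call a homomorphism $\phi\colon\free_N\to G$ \emph{good} for a finite set
  of words if it maps each of them to an element of infinite order, that
  is, to an element with non-trivial image in $\Gbar$. We have:
  \begin{itemize}
  \item[$(*)$] If $\phi$ is good for a finite set and $p$ is a prime, then
    there is a power $q$ of $p$ such that every homomorphism congruent to
    $\phi$ modulo $G^q$ is good for that set.
  \end{itemize}
  Indeed, by Lemma~\ref{lem:gruenberg} applied to $\Gbar$, we may choose $q$
  such that the images in $\Gbar$ of these finitely many elements all lie
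  outside $\Gbar{}^q$. Note that congruence of two homomorphisms can be
  checked on any basis of $\free_N$.

  \smallskip
  \emph{Step 1: some homomorphism is good for $\words$.} By hypothesis, each
  single word of $\words$ admits a good homomorphism. So it suffices, given
  $\phi_1$ good for $\words_1$ and $\phi_2$ good for $\words_2$, to find one
  that is good for $\words_1\cup\words_2$. Take from $(*)$ a power $q$ of
  $2$ for $\phi_1$ and a power $r$ of $3$ for $\phi_2$. Write $aq+br=1$ with
  $a,b\in\Z$, and set
  \[\psi(x_i)=\phi_1(x_i)^{br}\,\phi_2(x_i)^{aq}\qquad(i=1,\dots,N).\]
  Then $\psi\equiv\phi_1$ modulo $G^q$ and $\psi\equiv\phi_2$ modulo $G^r$,
  so $\psi$ is good for both sets.

  \smallskip
  \emph{Step 2: some epimorphism is good for $\words$.} By Step~1 and~(N1),
  we may choose, among the homomorphisms good for $\words$, a homomorphism
  $\phi$ for which
  \[H=\phi(\free_N)[G,G]\]
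  is maximal. By~(N3) it is enough to show $H=G$. Suppose instead that there
  is $g\in G\setminus H$.

  Take from $(*)$ a power $q$ of $2$ and a power $r$ of $3$, both for
  $\phi$. Since $g\in\langle g^q,g^r\rangle$, we have $g^m\notin H$ for some
  $m\in\{q,r\}$. Lemma~\ref{lem:nielsen}, applied to $G/[G,G]$, gives a
  basis $y_1,\dots,y_N$ of $\free_N$ with $\phi(y_N)\in[G,G]$. Define $\psi$
  by
  \[\psi(y_i)=\phi(y_i)\quad(i<N),\qquad\psi(y_N)=\phi(y_N)\,g^m.\]
  Then $\psi\equiv\phi$ modulo $G^m$, so $\psi$ is good for $\words$. But
  $H$ is generated by $[G,G]$ and $\phi(y_1),\dots,\phi(y_{N-1})$, so
  \[\psi(\free_N)[G,G]=\langle H,g^m\rangle\supsetneq H.\]
  This contradicts the choice of $\phi$.
\end{proof}

\begin{corollary}\label{cor:main}
  If $G$ is a $k$-generated nilpotent group, and $G$ and $\Gbar$ both
  generate $\variety$, then $G\conv\relfree_N$ for all $N>k$.
\end{corollary}
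\begin{proof}
  Let $B\subset\free_N$ be finite. The set
  $\words=B\setminus\variety(\free_N)$ contains no identity of $\Gbar$, so
  Proposition~\ref{prop:main} gives an epimorphism $\phi\colon\free_N\to G$
  whose kernel misses $\words$. This kernel contains $\variety(\free_N)$.
  Hence $B\cap\ker\phi=B\cap\variety(\free_N)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Connected components}
We now derive the consequences for components, following~\cite[\S4.2]{BE} in
the use of direct powers. We use one more standard fact: finitely generated
nilpotent groups are finitely presented.

\begin{lemma}\label{lem:values}
  Assume $G\conv H$. If $H$ has an element of prime order $p$, then so does
  $G$. If $G$ or $H$ is nilpotent, then each word takes the same number of
  values in $G$ as in $H$; in particular, $G$ and $H$ generate the same
  variety.
\end{lemma}
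\begin{proof}
  Let $\pi$ be as in Definition~\ref{def:preform}. If a finite system of
  conditions $u=1$ and $v\ne1$, with $u,v$ words, has a solution in $H$,
  then it has one in $G$: lift the solution through $\pi$, let $B$ consist
  of the resulting values of the words, and apply $\phi$. This proves the
  first claim, and shows that each word takes at least as many values in $G$
  as in $H$.

  Identities are the words that take just one value. So $H$ satisfies the
  identities of $G$, and under either assumption $H$ is nilpotent, hence
  finitely presented. Taking for $B$ a finite set that normally generates
  $\ker\pi$, we see that $G$ is a quotient of $H$. This gives the opposite
  inequality.
\end{proof}

\begin{corollary}[See {\cite[Proposition~4.6 and Corollary~4.12]{BE}}]
  \label{cor:components}
  For a finitely generated nilpotent group $G$ that generates the variety
  $\variety$, the following are equivalent:
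  \begin{enumerate}
  \item $\Gbar$ generates $\variety$;
  \item the component of $G$ contains a torsion-free group;
  \item the component of $G$ consists exactly of the finitely generated
    groups that generate $\variety$.
  \end{enumerate}
  If they hold, then every finite subset of the component has an upper
  bound, and for $G\neq1$ the component has diameter $2$. If they fail, then
  the finitely generated groups that generate $\variety$ form infinitely
  many components.
\end{corollary}
\begin{proof}
  By Lemma~\ref{lem:values}, all groups in the component of $G$ generate
  $\variety$. By~(N2), a word is an identity of $\Gbar$ precisely when some
  positive power of it is an identity of $G$. Condition~(1) therefore
  depends only on $\variety$. In particular, (2) implies~(1).

  Assume~(1). Then Corollary~\ref{cor:main} applies to every finitely
  generated group that generates $\variety$, so any finitely many such
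  groups preform a common $\relfree_N$. This gives~(3), the upper bounds,
  and diameter at most $2$. It also gives~(2), since $\Gbar$ is one of these
  groups. If $G\ne1$, then $\Gbar$ contains $\Z$, so $\variety$ contains all
  abelian groups. Then $\Gbar\times\Z/2\Z$ and $\Gbar\times\Z/3\Z$ lie in
  the component, and by Lemma~\ref{lem:values} neither preforms the other.
  So the diameter is exactly $2$.

  If~(1) fails, choose an identity $w$ of $\Gbar$ that is not an identity of
  $G$. Its values in $G$ lie in $\Torsion(G)$, so their number $s$ satisfies
  $1<s<\infty$. The direct product of $n\ge1$ copies of $G$ generates
  $\variety$, and $w$ takes $s^n$ values in it. By Lemma~\ref{lem:values},
  these products lie in pairwise distinct components. In particular, (3)
  fails.
\end{proof}

\section{Questions}

The inequality $N>k$ was used only to free one basis element, through
Lemma~\ref{lem:nielsen}.

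\begin{question}
  Which of the groups in Theorem~\ref{thm:A} already preform $\relfree_k$?
\end{question}

Lemma~\ref{lem:gruenberg} fails for virtually nilpotent groups: the infinite
dihedral group $D$ satisfies $D^q=D$ for all odd $q$. The argument above
therefore does not settle the following.

\begin{question}[{\cite[Question~8.4]{BE}}]
  Must two virtually nilpotent groups in the same component preform a common
  group?
\end{question}

\end{document}
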